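\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\gra{\operatorname{graph}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\la{\lambda}
\def\Q{\mathbb Q}

\begin{document}
\title{Salem numbers, Pisot numbers and infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of McKee and Smyth that every limit point of the set of graph Salem numbers is a Pisot number. We pass from a sequence of Salem graphs to a single infinite graph, and apply Galois conjugation to its positive eigenvector. Apart from elementary algebra and analysis, we use only the Perron--Frobenius Theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper rests on one idea: to study a limit of algebraic integers that come from graphs, one should take the limit of the graphs themselves, together with their positive eigenvectors. A Galois conjugate of a positive vector need not be positive, but it still has no zero entry. We shall see that this keeps the conjugates of the limiting number off the unit circle.

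Let $\tau>1$ be a real algebraic integer. If its remaining conjugates lie in the open unit disc, then $\tau$ is a {\em Pisot number}. If they lie in the closed unit disc, and one of them is on its boundary, then $\tau$ is a {\em Salem number}.

The eigenvalues of a finite simple graph $G$ are those of its adjacency matrix, counted with multiplicity, and the largest is its {\em index} $\la=\la(G)$. Following McKee and Smyth \cite{MS1}, we say that $G$ is a {\em Salem graph} when
\begin{itemize}
\item exactly one of its eigenvalues exceeds $2$; and
\item either $G$ is bipartite, or none of its eigenvalues is less than $-2$.
\end{itemize}
For such a graph write $\la=t+1/t$ with $t>1$, and put $\tau(G)=t^2$ if $G$ is bipartite, and $\tau(G)=t$ if not. The graph is {\em trivial} if $\la^2$ (respectively $\la$) is an integer. The numbers $\tau(G)$ given by nontrivial Salem graphs are Salem numbers, and they make up the set $T_{\gra}$ of {\em graph Salem numbers}.

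Our purpose is to give a new proof of the main result of \cite{MS1}.

\begin{theorem}[McKee and Smyth]\label{T-main}
Every element of the set $S_{\gra}$ of limit points of $T_{\gra}$ is a Pisot number, and $T_{\gra}\cup S_{\gra}$ is a closed subset of $\mathbb R$.
\end{theorem}

Boyd \cite[p.~327]{Bo} conjectured that the limit points of the set of all Salem numbers are exactly the Pisot numbers. Theorem \ref{T-main} is evidence for this, and extends a result of McKee, Rowlinson and Smyth \cite{MRS} on star-like trees.

The only earlier proof that we know is the original one. It uses Smith's classification \cite{Smi} of the graphs of index at most $2$, and the list of the $18$ minimal graphs of larger index, to reduce to subdivisions of a fixed multigraph. It then expands the reciprocal polynomials of these subdivisions, treating pendant and internal paths separately. The paths are sent to infinity one at a time, by means of Rouch\'e's Theorem and Salem's theorem \cite{Sa} that the Pisot numbers form a closed set. None of these ingredients is needed here.

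In Section \ref{S-lemmas} we prove an inequality that replaces both lists of graphs. In Section \ref{S-rays} we describe the infinite graphs that can occur as limits, and locate the conjugates of the numbers attached to them. In Section \ref{S-proof} we deduce Theorem \ref{T-main}, and record which ideas come from earlier work.

\section{Lemmas on eigenvalues and hubs}\label{S-lemmas}

From now on graphs may be infinite, but they always have bounded degree. The {\em ball} $B(v,r)$ is the finite subgraph induced on the vertices at distance at most $r$ from $v$. For a function $f$ on the vertices of $G$, let $(Af)(v)$ be the sum of $f$ over the neighbours of $v$. Then $A$ is a bounded symmetric operator on the space $\ell^2(G)$ of real square-summable functions.

We use the Perron--Frobenius Theorem in the following form \cite[Theorem 8.8.1]{GR}: the index of a finite connected graph has an eigenvector with all entries positive, and no eigenvalue exceeds the index in modulus.

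Put $Q(f,g)=\langle Af,g\rangle-2\langle f,g\rangle$, and consider two conditions on $G$:
\begin{itemize}
\item[(U)] $Q$ is not positive definite on any two-dimensional subspace of $\ell^2(G)$;
\item[(L)] $\langle Af,f\rangle\geq-2\langle f,f\rangle$ for all $f\in\ell^2(G)$.
\end{itemize}
For a finite graph, (U) says that at most one eigenvalue exceeds $2$, and (L) says that none is less than $-2$.

\begin{lemma}\label{L-local}
Each of {\rm (U)} and {\rm (L)} holds for $G$ if and only if it holds for all finite induced subgraphs of $G$.
\end{lemma}

\begin{proof}
Extending functions by zero from an induced subgraph changes neither $\langle Af,g\rangle$ nor $\langle f,g\rangle$, so both conditions pass to induced subgraphs. Conversely, the failure of either condition is expressed by strict inequalities in one or two functions. For (U) these are $Q(f,f)>0$ and $Q(f,f)Q(g,g)>Q(f,g)^2$. By continuity, such inequalities persist when the functions are truncated to a large enough finite set.
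\end{proof}

A {\em leaf} is a vertex of degree $1$. We call a vertex a {\em hub} if it has degree at least $4$, or has degree $3$ and is adjacent to at most one leaf. Thus a vertex that is not a hub either has degree at most $2$, or has degree $3$ and is adjacent to at least two leaves.

\begin{lemma}\label{L-max}
Let $G$ be a finite connected graph of index $\la>2$. A vertex $o$ at which its positive eigenvector $x$ is largest is a hub.
\end{lemma}

\begin{proof}
Scale $x$ so that $x(o)=1$. The values of $x$ at the neighbours of $o$ sum to $\la$. Each is at most $1$, and those at leaves equal $1/\la<1/2$. If $o$ were not a hub, the sum would be at most $2$.
\end{proof}

\begin{lemma}\label{L-hub}
If $v$ is a hub of an infinite connected graph, then $B(v,6)$ has index greater than $2$.
\end{lemma}

\begin{proof}
Suppose not, and let $h$ be the positive eigenvector of the ball, with $h(v)=1$. Then for each vertex $u$ of the ball, $2h(u)$ is at least the sum of $h$ over the neighbours of $u$ in the ball.

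Take a shortest path $v=v_0,v_1,\dots,v_6$ to a vertex at distance $6$ from $v$. The sequence $h(v_0),\dots,h(v_6),0$ is concave, and goes from $1$ to $0$ in seven steps. Hence $h(v_1)\geq 6/7$.

Every neighbour $u$ of $v$ has $h(u)\geq1/2$. If $u$ is not a leaf, it has a neighbour $w\ne v$, and $h(w)\geq h(u)/2$. Then $2h(u)\geq 1+h(u)/2$, so that $h(u)\geq 2/3$.

Besides $v_1$, the hub $v$ has either at least three neighbours, or two that are not both leaves. The values of $h$ at these sum to at least $\min(\frac32,\frac12+\frac23)=\frac76$. So $2=2h(v)\geq\frac67+\frac76=\frac{85}{42}$, which is false.
\end{proof}

\section{Graphs with rays}\label{S-rays}

To attach a {\em ray} at a vertex $v$ is to add an infinite path $v=v_0,v_1,v_2,\dots$ whose other vertices are new. A {\em graph with rays} is obtained from a finite graph $K$ by attaching one ray at each vertex of a nonempty set $W$ of its vertices.

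\begin{proposition}\label{P-shape}
An infinite connected graph $G$ satisfying {\rm (U)} is a graph with rays.
\end{proposition}

\begin{proof}
Suppose that two hubs were at distance at least $14$. Their balls of radius $6$ would be disjoint, with no edge between them. The positive eigenvectors $f$ and $g$ of these balls, extended by zero, would satisfy $Q(f,g)=0$, while $Q(f,f)>0$ and $Q(g,g)>0$ by Lemma \ref{L-hub}. This contradicts (U). So there are only finitely many hubs.

Fix a vertex $o$, and for $r\geq1$ let $V_r$ be the set of nonleaves at distance $r$ from $o$. Every vertex at distance $r+1$ has a neighbour in $V_r$, and in particular $V_r$ is nonempty. For large $r$, a vertex of $V_r$ is not a hub, so it has at most two nonleaf neighbours. One of them is in $V_{r-1}$, leaving at most one in $V_{r+1}$. The number $e_r$ of edges between $V_r$ and $V_{r+1}$ therefore satisfies
\[
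\#V_{r+1}\leq e_r\leq\#V_r .
\]
A nonincreasing sequence of positive integers is eventually constant. So for some large $R$ and all $r\geq R$, these edges match $V_r$ bijectively with $V_{r+1}$. Each vertex of such a $V_r$ has a neighbour in $V_{r-1}$ and one in $V_{r+1}$ and, not being a hub, has no others. Hence $G$ is the ball $B(o,R)$ with a ray attached at each vertex of $V_R$.
\end{proof}

The next result contains the arithmetic of the proof.

\begin{proposition}\label{P-conj}
Let $G$ be a graph with rays, and let $\theta>1$. Suppose that $Ax=(\theta+1/\theta)x$ for some bounded, everywhere positive function $x$ on $G$. Then
\begin{enumerate}
\item[(a)] $\theta$ is an algebraic integer;
\item[(b)] if $\beta$ is a conjugate of $\theta$ (possibly $\theta$ itself) with $|\beta|\geq1$, then $\beta$ is real, $|\beta|>1$, and $\beta+1/\beta$ is an eigenvalue of $A$ on $\ell^2(G)$.
\end{enumerate}
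\end{proposition}

\begin{proof}
Let $A_K$ be the adjacency matrix of $K$, and let $D$ be the diagonal matrix with entry $1$ at the vertices of $W$ and $0$ at the other vertices of $K$. Given $z\neq0$, extend a complex vector $y$ on $K$ along each ray by $y(v_k)=z^{-k}y(v_0)$. The equation $Ay=(z+1/z)y$ then holds automatically outside $K$, while on $K$ it reads
\begin{equation}\label{E-core}
(z+z^{-1})\,y=A_Ky+z^{-1}Dy .
\end{equation}

(a) Along a ray we have $x(v_{k-1})+x(v_{k+1})=(\theta+1/\theta)x(v_k)$ for $k\geq1$, so $x(v_k)=a\theta^k+b\theta^{-k}$ for $k\geq 0$. As $x$ is bounded, $a=0$. Thus the restriction of $x$ to $K$ solves \eqref{E-core} with $z=\theta$, and $\theta$ is a zero of the monic integer polynomial
\begin{equation}\label{E-poly}
\det\bigl(z^2I-zA_K+I-D\bigr).
\end{equation}

(b) For $z=\theta$, the space of real solutions of \eqref{E-core} has a basis with entries in $\Q(\theta)$, and the rational combinations of this basis are dense in it. Since the space contains a positive vector, it contains one with entries in $\Q(\theta)$. Apply to this vector the embedding of $\Q(\theta)$ that sends $\theta$ to $\beta$. We get a solution $y$ of \eqref{E-core} with $z=\beta$, whose entries are {\em nonzero} elements of $\Q(\beta)$.

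Multiply \eqref{E-core} on the left by $|\beta|^2\,\overline y^{\,T}$ and take imaginary parts. As $\overline y^{\,T}A_Ky$ is real, this gives
\begin{equation}\label{E-imag}
(\operatorname{Im}\beta)\Bigl((|\beta|^2-1)\sum_{v\in K}|y(v)|^2+\sum_{v\in W}|y(v)|^2\Bigr)=0 .
\end{equation}
The second factor is positive, because $|\beta|\geq1$, $W$ is nonempty and $y$ has no zero entry. So $\beta$ is real, and hence so is $y$. Neither $1$ nor $-1$ is conjugate to $\theta$, so $|\beta|>1$. The extension of $y$ to $G$ is therefore square-summable, and is the required eigenvector.
\end{proof}

\section{Proof of Theorem \ref{T-main}}\label{S-proof}

\begin{proof}
Let $\tau\in S_{\gra}$, and choose Salem graphs $G_n$ for which the $\tau(G_n)$ are distinct and tend to $\tau$. On taking a subsequence, either all the $G_n$ are bipartite, and we put $\theta=\sqrt\tau$, or none is, and we put $\theta=\tau$. Then $\theta\geq1$, and the indices $\la_n=\la(G_n)$ are distinct and tend to $\la=\theta+1/\theta$.

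Replace $G_n$ by its component of index $\la_n$. This satisfies (U). It is bipartite in the first case, and satisfies (L) in the second. The degrees of $G_n$ are the diagonal entries of the square of its adjacency matrix, so they are at most $\la_n^2$, and are bounded independently of $n$. Let $x_n$ be the positive eigenvector of $G_n$ with largest entry $1$.

We first pass to the limit. Number the vertices of $G_n$ as $1,2,\dots$, starting at a vertex where $x_n=1$, and continuing in order of distance from it. Write $o$ for the first vertex. For each $r$ there are only finitely many possibilities for the numbered ball $B(o,r)$ of $G_n$. By a diagonal argument we may assume that, for each $r$, this ball is a fixed graph $B_r$ for all large $n$. We may also assume that $x_n(v)$ tends to a limit $x(v)\in[0,1]$ at each vertex $v$ of the connected graph $G=\bigcup_rB_r$.

The graph $G$ is infinite. For otherwise $B_r=B_{r+1}$ for some $r$, giving $G_n=B_r$ for all large $n$, although the $\la_n$ are distinct. Each finite induced subgraph of $G$ is an induced subgraph of $G_n$ for large $n$. So, using Lemma \ref{L-local}, $G$ satisfies (U), is bipartite in the first case, and satisfies (L) in the second.

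Each vertex of $G$ has the same neighbours in $G$ as in $G_n$ for large $n$. This has two consequences. First, $Ax=\la x$. If $x$ vanished at a vertex, it would vanish at all neighbours of that vertex, and so everywhere. Since $x(o)=1$, it follows that $x$ is everywhere positive. Second, $o$ is a hub of $G$, by Lemma \ref{L-max}. Rayleigh's principle and Lemma \ref{L-hub} now give $\la_n\geq\la(B_6)>2$ for large $n$, so that $\la>2$ and $\theta>1$.

We can therefore apply Propositions \ref{P-shape} and \ref{P-conj}. They show that $\theta$ is an algebraic integer, and that $\la$ is an eigenvalue of $A$ on $\ell^2(G)$. Let $\beta$ be any conjugate of $\theta$ with $|\beta|\geq1$. Then $\beta$ is real, and $\mu=\beta+1/\beta$ is an eigenvalue with $|\mu|>2$. In the nonbipartite case (L) forces $\mu$, and so $\beta$, to be positive. In the bipartite case $-\mu$ is also an eigenvalue, as we see by changing the sign of an eigenvector on one colour class. Either way, $|\mu|$ is an eigenvalue. If it differed from $\la$, then eigenvectors for $|\mu|$ and $\la$ would be orthogonal, and $Q$ would be positive definite on their span, contrary to (U). Hence $|\mu|=\la$, that is, $|\beta|=\theta$.

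In the nonbipartite case this gives $\beta=\theta$, so $\tau=\theta$ is a Pisot number. In the bipartite case it gives $\beta^2=\tau$. Every conjugate of $\tau=\theta^2$ is the square of a conjugate of $\theta$, so again $\tau$ is a Pisot number.

Finally, $T_{\gra}\cup S_{\gra}$ is the closure of $T_{\gra}$, and so is closed.
\end{proof}

The proof also supplies the explicit polynomial \eqref{E-poly} having $\theta$ as a zero. For example, let $K$ be the path on four vertices, with a ray attached at its second vertex. Then \eqref{E-poly} is $z^2(z^6-z^2-1)$, so that $\tau=\theta^2$ is the smallest Pisot number, the real zero of $z^3-z-1$.

\subsection{Earlier results}
The observation that a Salem graph cannot contain two separated subgraphs of index greater than $2$ is taken from \cite[Section 3]{MS1}. Our graphs with rays are essentially the Pisot graphs of \cite[Section 8]{MS1}, with a ray for each white vertex. In that paper they encode the outcome of the proof, whereas here the proof is carried out on them. The later limit theorems of McKee and Smyth \cite{MS2}, for interlacing quotients, again use Rouch\'e's Theorem and Salem's theorem.

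Lemma \ref{L-hub} could be read off from Smith's classification. Our direct proof uses the method of subadditive functions, due to Vinberg and to Happel, Preiser and Ringel \cite{HPR}. The fraction $85/42$ belongs to the Coxeter graph $E_{10}$, and also appears in \cite[Section 7]{MS1}. Taking limits of rooted graphs ball by ball is a standard compactness device; see for instance \cite{BS}.

Equation \eqref{E-core} is familiar in scattering theory on graphs with tails \cite{VB,CG}. In particular, Childs and Gosset \cite[Lemma 7]{CG} use the identity \eqref{E-imag}, in the variable $1/z$, to show that a solution with $z$ nonreal and of modulus $1$ must vanish on the rays. The step that we have not seen elsewhere is to apply this identity to a Galois conjugate of a positive solution, which cannot vanish there. This is what excludes Salem numbers as limits, for any number of rays at once, and removes the need for Salem's theorem.

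\end{document}
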